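\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\LR}{\texttt{LR}}

\title{Allocating Common-Value Goods:\\
A Short Proof of the Threshold Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sato and Shirakawa show that a designer who wants to hand out as many
common-value goods as possible, and who cannot use money, does best with a
monotone threshold mechanism. We give a short, self-contained proof of this
theorem. An allocation rule matters only through two numbers, the probabilities
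with which it allocates in the high and the low state. Once agents may take the
good unconditionally, nobody chooses a rule whose second number exceeds its
first, and every other rule can be replicated by a threshold rule. An optimum
exists by Helly's selection theorem. The proof needs no envelope formula, no
integration by parts, and no smoothness of the density of beliefs. A separate
short argument recovers the authors' finer description of the optimal partition.
\end{abstract}

\section{Introduction}

A designer who cannot charge prices can still screen agents who are unsure what
a good is worth, because she can make each agent's allocation depend on what the
others know. \citet{SS} ask how this should be done when the good has a binary
common value and the aim is to allocate as many units as possible. Their main
result, Theorem~1, says that a \emph{monotone threshold mechanism} is optimal.
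Such a mechanism sorts an agent's beliefs into intervals. On each interval, it
allocates with a fixed probability if the others' evidence clears a fixed bar,
and otherwise does not allocate.

The original proof, which is the only one we know of, is carried out in a space
of indirect utility functions. It derives an envelope formula, extends
mechanisms to beliefs outside the support, and traps the optimal utility between
two convex bounds. It then integrates by parts to express the objective in terms
of utility, maximizes over the functions between the bounds, and converts the
maximizer back into a mechanism by two nested intermediate value arguments.

We prove the same theorem without this passage to utility functions and back.
We record each option on the menu as a point $(a,b)$ in the plane, where $a$ and
$b$ are its allocation probabilities in the high and the low state. The payoffs
of both the agent and the designer can be read off this point. Replacing an
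option by a threshold rule with the same point therefore changes neither
incentives nor the objective, and there is nothing to verify afterwards. The
replacement is possible whenever $a\ge b$, and the other options can be
discarded. Existence of an optimum and the interval structure then follow from
one observation: incentive compatibility makes $a+b$ and $b$ monotone in the
agent's belief.

The argument gives the theorem at full strength and dispenses with the
assumption that the density of beliefs is smooth. In their appendix,
\citet{SS} add a refinement, Theorem~A.1, for which they invoke the
extreme-point theorem of \citet{AU}. We prove the refinement too, as
Theorem~\ref{thm:fine}, without that result.

\subsection{Related literature}

Both theorems below are due to \citet{SS}, and so are two ideas in our proof.
One is to improve a mechanism by adding the option of receiving the good for
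sure (their Lemma~3). The other is to match an allocation rule, state by state,
with a scaled threshold rule, which they do in their extension with payments
(in the proof of their Theorem~4). Our contribution is to see that these two
steps and a pointwise limit prove the main theorem on their own. We also shorten
the matching step, by choosing the threshold from the ratio $a/b$ alone.

The tools are classical. Describing a test by its two acceptance probabilities
goes back to \citet{NP}, whose inequality we use and reprove in one line.
\citet{BBS} describe menus of experiments in a similar way. \citet{Ku} uses the
same coordinates for an advisor who observes the state, and notes that they are
monotone and satisfy $a\ge b$ when agents are free to ignore advice. Obtaining
an optimal mechanism from Helly's theorem is a standard device in screening.

The refinement is related to linear persuasion. Its proof keeps the
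convex-function viewpoint of \citet{SS}, which parallels the characterization of
implementable utilities in \citet{KMZL}. The two-kink property in
Lemma~\ref{lem:kinks} is the bi-pooling structure of \citet{KMS} and
\citet{ABSY}. We derive it directly, by the familiar dimension count for
measures with prescribed moments \citep[see][]{Wi}.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:main} states the
main theorem and outlines the argument, Section~\ref{sec:ext} states the
refinement, and Section~\ref{sec:end} closes. The two appendices contain the
complete proofs.

\section{Model}\label{sec:model}

We use the model of \citet{SS}. A state $\omega$ is uniform on $\{-1,+1\}$. Each
of $n\ge1$ agents earns $\omega$ if she receives a good and $0$ if she does not.
Given $\omega$, the agents' signals are independent and identically distributed.
Signals are labeled by the beliefs they induce, so that
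$s_i=\Prob[\omega=+1\mid s_i]$. The unconditional distribution $F$ of $s_i$ has
a density $f$ and is supported on an interval $S\subset[0,1]$, which need not be
closed. We impose no other condition on $f$.

By Bayes' rule, $s_i$ has density $2s_if(s_i)$ in the high state and
$2(1-s_i)f(s_i)$ in the low state. The likelihood ratio of the signals of the
agents other than $i$ is therefore
\[
  \LR(s_{-i})=\prod_{j\ne i}\frac{s_j}{1-s_j}.
\]
The empty product is $1$. Profiles with some $s_j\in\{0,1\}$ have probability
zero in both states, and the value assigned to $\LR$ there plays no role.

\subsection{Mechanism design problem}

A \emph{mechanism} is a Borel map $x:S^n\to[0,1]^n$, where $x_i$ is the
probability that agent $i$ receives a good. It is \emph{feasible} if, for all
$i$ and all $s_i,\hat s_i\in S$,
\begin{align}
  \E[\omega\,x_i(s_i,s_{-i})\mid s_i]&\ge0,\label{eq:P}\tag{P}\\
  \E[\omega\,x_i(s_i,s_{-i})\mid s_i]&\ge
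  \E[\omega\,x_i(\hat s_i,s_{-i})\mid s_i].\label{eq:IC}\tag{IC}
\end{align}
It is \emph{optimal} if it maximizes $\E[\sum_i x_i]$ among feasible mechanisms.
No constraint involves two different components of $x$, so the problem can be
solved one agent at a time.

\section{Optimal mechanism}\label{sec:main}

\begin{definition}\label{def:mtm}
A mechanism is a \emph{monotone threshold mechanism} if the following holds for
every agent $i$. The set $S$ can be partitioned so that, for $s_i$ in any one
cell and all $s_{-i}$,
\[
  x_i(s_i,s_{-i})=\kappa\cdot\I\{\LR(s_{-i})\ge\tau\},
\]
where $\kappa\in[0,1]$ and $\tau\ge0$ depend only on the cell. Moreover, the
coarsest partition of this kind consists of intervals, possibly singletons.
\end{definition}

Two types lie in the same cell of the coarsest partition exactly when they face
the same function $x_i(s_i,\cdot)$.

\begin{theorem}\label{thm:main}
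The designer's problem has a solution that is a monotone threshold mechanism.
\end{theorem}

\subsection{Proof sketch of Theorem \ref{thm:main}}

Suppose that a report yields the good with probability $a$ in the high state and
$b$ in the low state. An agent with belief $s$ who makes this report earns
$sa-(1-s)b$, and the designer earns $sa+(1-s)b$. Let $K$ be the set of
attainable pairs with $a\ge b$, drawn in Figure~\ref{fig:K}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.2]
  \fill[gray!25] plot[domain=0:1,samples=50,variable=\t]
     ({\t*\t},{2*\t-\t*\t}) -- cycle;
  \draw[->] (0,0) -- (1.1,0) node[right] {$b$};
  \draw[->] (0,0) -- (0,1.1) node[above] {$a$};
  \draw[very thick] plot[domain=0:1,samples=50,variable=\t]
     ({\t*\t},{2*\t-\t*\t});
  \draw (0,0) -- (1,1) node[right,font=\scriptsize] {$(1,1)$};
  \draw[dashed] (0,0) -- (0.25,0.75);
  \fill (0.25,0.75) circle (0.012);
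  \fill (0.15,0.45) circle (0.012);
  \node[right] at (0.15,0.45) {$z$};
  \node at (0.48,0.70) {$K$};
\end{tikzpicture}
\caption{The bold curve is traced by the rules $\I\{\LR\ge\tau\}$. The ray
through $z$ determines $\tau$, and the position of $z$ on the ray determines
$\kappa$.}
\label{fig:K}
\end{figure}

By the Neyman--Pearson inequality, $K$ lies below the curve of deterministic
threshold rules. Each point of $K$ is thus a scaled-down point of that curve,
which is to say that it comes from a rule $\kappa\cdot\I\{\LR\ge\tau\}$. Pairs
outside $K$ are not needed. Adding $(1,1)$ to the menu can only help the
designer, and a type who likes her option at least as much as both $(0,0)$ and
$(1,1)$ must have $a\ge b$. Finally, $a+b$ and $b$ rise with the belief. Hence a
maximizing sequence has a pointwise convergent subsequence, and the types who
share a pair form an interval. Appendix~A gives the details.

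\begin{remark}[Objective function]
The proof uses three properties of the objective: it depends only on the pairs,
it passes to their pointwise limits, and it does not fall when types who prefer
$(1,1)$ are moved there. Any weighted average of allocation and agents' welfare
has these properties, so the extension in Remark~1 of \citet{SS} is covered.
\end{remark}

\begin{remark}[Signal distributions]
For $n\ge2$, the densities serve only to make $\LR(s_{-i})$ finite and atomless.
Nothing changes if different agents' signals have different densities.
\end{remark}

\section{Extension: structure of the partition}\label{sec:ext}

The \emph{efficient rule} of type $s\in(0,1]$ is
$e_s=\I\{\LR(s_{-i})\ge(1-s)/s\}$, and $e_0=0$. It allocates when the signals,
taken together, favor the high state. The next result is Theorem~A.1 of
\citet{SS}. It is not used in the proof of Theorem~\ref{thm:main}.

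\begin{theorem}\label{thm:fine}
The mechanism in Theorem~\ref{thm:main} can be chosen so that each agent's
coarsest partition has two properties.
\begin{enumerate}
\item[(i)] Outside countably many cells, every type receives her efficient rule.
\item[(ii)] Of any two adjacent cells, at least one has $\kappa\in\{0,1\}$.
\end{enumerate}
\end{theorem}

The reason is a dimension count. On an interval where the agent earns less than
under her efficient rule, three kinks in her utility would leave room to perturb
the mechanism in two opposite directions. Some optimum therefore has at most two
kinks on each such interval, and only the types between the kinks can need
randomization. The proof is in Appendix~B.

\section{Conclusion}\label{sec:end}

The two parameters of a threshold rule correspond to the two numbers through
which any rule affects payoffs. The threshold fixes the ratio of the two
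allocation probabilities, and the scale fixes their level. This is why threshold
rules suffice whatever the density of beliefs. Finding the best thresholds for a
given density, as \citet{SS} do under log-concavity, is a further problem, and
for it their linear program remains the natural tool.

\appendix

\section*{Appendix A: Proof of Theorem \ref{thm:main}}

Fix an agent $i$ and write $s,t$ for her possible beliefs. Let $L=\LR(s_{-i})$,
and let $\E_\pm$ and $\Prob_\pm$ refer to the law of $s_{-i}$ given
$\omega=\pm1$. If $n\ge2$, then $L$ is atomless in each state, because $\log L$
is a sum of independent random variables with densities.

A \emph{rule} is a Borel function $\phi:S^{n-1}\to[0,1]$. Its \emph{pair} is
\begin{equation}\label{eq:pair}
  (a,b)=(\E_+[\phi],\,\E_-[\phi])=(\E_-[L\phi],\,\E_-[\phi]).
\end{equation}
By conditional independence, this rule gives type $s$ the good with probability
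$sa+(1-s)b$ and the payoff
\[
  u(s,(a,b))=sa-(1-s)b=s(a+b)-b .
\]
A \emph{schedule} is a map $z=(a,b):S\to[0,1]^2$. The schedule of a mechanism
assigns to each report $s$ the pair of the rule $x_i(s,\cdot)$. In these terms,
\eqref{eq:P} and \eqref{eq:IC} say that
\begin{equation}\label{eq:feas}
  u(s,z(s))\ge\max\{0,\,u(s,z(t))\}\qquad\text{for all }s,t\in S,
\end{equation}
and the designer's payoff from agent $i$ is
\[
  V(z)=\int_S\bigl[s\,a(s)+(1-s)\,b(s)\bigr]\,dF(s).
\]
Call a schedule \emph{feasible} if it satisfies \eqref{eq:feas}. Let $K$ be the
set of pairs of rules for which $a\ge b$, and let $\mathcal Z$ be the set of
feasible schedules with values in $K$.

The first lemma shows that threshold rules generate all of $K$.

\begin{lemma}\label{lem:ray}
Each $(a,b)\in K$ is the pair of a rule $\kappa\cdot\I\{L\ge\tau\}$, where
$\kappa\in[0,1]$ and $\tau\in[0,\infty)$ are Borel functions of $(a,b)$. The set
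$K$ is closed.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ray}]
If $a=b$, take $\kappa=a$ and $\tau=0$. This settles the case $n=1$, in which
$K$ is the diagonal of the unit square. For $n\ge2$, the functions
$G_\pm(r)=\Prob_\pm[L\ge r]$ fall continuously from $1$ to $0$ on $[0,\infty]$.

Let $\phi$ have pair $(a,b)$ with $a>b$. Then $b>0$ by \eqref{eq:pair}, so
$G_-(r)=b$ for some finite $r$. Applying $\E_-$ to the inequality
$(L-r)(\I\{L\ge r\}-\phi)\ge0$ gives
\[
  G_+(r)-a\ \ge\ r\,(G_-(r)-b)=0 .
\]
Thus $G_+-(a/b)\,G_-$ is negative at $0$ and nonnegative at $r$. Let $\tau\le r$
be its first zero, and put $\kappa=b/G_-(\tau)$. Then $\kappa\le1$, because
$G_-(\tau)\ge G_-(r)=b$, and the rule $\kappa\cdot\I\{L\ge\tau\}$ has pair
$\kappa\,(G_+(\tau),G_-(\tau))=(a,b)$. The first zero is a nondecreasing
function of $a/b$, so $\tau$ and $\kappa$ are Borel.

It follows that $K$ is the intersection of the half-plane $\{a\ge b\}$ with the
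image of the compact set $[0,1]\times[0,\infty]$ under the continuous map
$(\kappa,\tau)\mapsto\kappa\,(G_+(\tau),G_-(\tau))$. Hence $K$ is closed.
\end{proof}

The second lemma shows that pairs outside $K$ can be discarded.

\begin{lemma}\label{lem:improve}
Let $z$ be the schedule of a feasible mechanism. Put $\hat z(s)=(1,1)$ if
$2s-1>u(s,z(s))$, and $\hat z(s)=z(s)$ otherwise. Then $\hat z\in\mathcal Z$ and
$V(\hat z)\ge V(z)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:improve}]
The rule $\phi=1$ has pair $(1,1)$ and pays $2s-1$. Under $\hat z$, each type
thus receives a best element of $z(S)\cup\{(1,1)\}$ and earns at least
$\max\{0,2s-1\}$. So $\hat z$ is feasible. Writing $\hat z(s)=(a,b)$, we have
\[
  \max\{0,2s-1\}\ \le\ u(s,\hat z(s))=(2s-1)\,\frac{a+b}{2}+\frac{a-b}{2}
  \ \le\ \max\{0,2s-1\}+\frac{a-b}{2},
\]
so $a\ge b$. Finally, $\hat z\ge z$ in both coordinates, so $V(\hat z)\ge V(z)$.
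\end{proof}

The third lemma is the usual monotonicity argument.

\begin{lemma}\label{lem:mono}
If a schedule $z=(a,b)$ is feasible, then $a+b$ and $b$ are nondecreasing. In
particular, $z$ is Borel and its level sets are intervals.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
Let $s<t$, and let $\Delta$ denote the increment from $s$ to $t$. Since neither
type gains by imitating the other,
\[
  s\,\Delta(a+b)\ \le\ \Delta b\ \le\ t\,\Delta(a+b).
\]
Comparing the outer terms gives $\Delta(a+b)\ge0$, and then $\Delta b\ge0$. A
level set of $z$ is the intersection of a level set of $a+b$ with one of $b$,
and so is an interval.
\end{proof}

It remains to take a limit. We use Helly's selection theorem: a uniformly
bounded sequence of nondecreasing functions on an interval has a subsequence
that converges at every point.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\mathcal Z$ contains the zero schedule. Choose
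$z_k=(a_k,b_k)\in\mathcal Z$ with $V(z_k)\to\sup_{\mathcal Z}V$. By
Lemma~\ref{lem:mono}, Helly's theorem applies to $a_k+b_k$ and to $b_k$, so a
subsequence of $(z_k)$ converges at every point of $S$ to a schedule $z^*$. The
inequalities \eqref{eq:feas} pass to the limit and $K$ is closed, so
$z^*\in\mathcal Z$. Bounded convergence gives $V(z^*)=\sup_{\mathcal Z}V$. By
Lemma~\ref{lem:improve}, no feasible mechanism yields more than this from agent
$i$.

With $\kappa$ and $\tau$ as in Lemma~\ref{lem:ray}, define
\[
  x_i(s,s_{-i})=\kappa(z^*(s))\cdot\I\{\LR(s_{-i})\ge\tau(z^*(s))\}.
\]
This function is Borel and has schedule $z^*$, so it is feasible and optimal for
agent $i$. Two types face the same rule if and only if they have the same pair.
The cells of the coarsest partition are therefore the level sets of $z^*$, which
are intervals by Lemma~\ref{lem:mono}. Doing this for every agent proves the
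theorem.
\end{proof}

\section*{Appendix B: Proof of Theorem \ref{thm:fine}}

If $n=1$, then \eqref{eq:P} rules out allocating to types below $1/2$, so
$\I\{s\ge1/2\}$ is optimal and has both properties. Assume from now on that
$n\ge2$.

Identify a pair $z$ with its \emph{line} $s\mapsto u(s,z)$, defined on all of
$\R$. The line of a rule $\phi$ is $\E_-[(sL-1+s)\phi]$. It lies below the
convex function
\[
  \overline U(s)=\E_-\bigl[(sL-1+s)^+\bigr],
\]
which equals $0$ for $s\le0$ and $2s-1$ for $s\ge1$. Since $L$ is atomless,
dominated convergence shows that $\overline U$ is continuously differentiable.
Its tangent at $s\in[0,1]$ is the line of $e_s$.

Let $\mathcal C$ be the set of convex functions $U:\R\to\R$ that satisfy
$U\le\overline U$, with equality outside $(0,1)$. By convexity, each
$U\in\mathcal C$ has slopes in $[0,2]$ and lies above $\max\{0,2s-1\}$. Write
$U'$ for the right derivative. The line that supports $U$ at $s$ with slope
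$U'(s)$ corresponds to
\[
  z_U(s)=\bigl(U(s)+(1-s)U'(s),\ sU'(s)-U(s)\bigr).
\]

We first check that it is enough to optimize over $\mathcal C$.

\begin{lemma}\label{lem:convex}
If $U\in\mathcal C$, then $z_U\in\mathcal Z$. If $z$ is the schedule of a
feasible mechanism, then $V(z)\le V(z_U)$ for some $U\in\mathcal C$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
Since $U$ is convex and nonnegative, $z_U$ satisfies \eqref{eq:feas}. Let $\ell$
be the line of $z_U(s)$, with slope $m\in[0,2]$. It lies below the tangent to
$\overline U$ of slope $m$, which is the line of an efficient rule. It lies
above $t\mapsto m(t-1/2)$, the line of the constant rule $m/2$, because
$\ell(s)\ge\max\{0,2s-1\}\ge m(s-1/2)$. The three lines are parallel, so $\ell$
is the line of a mixture of these two rules. Its pair has
$a-b=2\ell(1/2)\ge0$, so $z_U(s)\in K$.

For the second claim, take $\hat z$ from Lemma~\ref{lem:improve}, and let $U$ be
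the supremum of the lines of $(0,0)$, $(1,1)$, and all $\hat z(t)$. Then
$U\in\mathcal C$, and the line of $\hat z(s)$ supports $U$ at each $s\in S$.
Hence $\hat z=z_U$ except at the countably many kinks of $U$, and
$V(z)\le V(\hat z)=V(z_U)$.
\end{proof}

Call a connected component of the open set $\{U<\overline U\}$ a \emph{gap} of
$U$. The next lemma contains the dimension count.

\begin{lemma}\label{lem:kinks}
The map $U\mapsto V(z_U)$ has a maximizer in $\mathcal C$ that is piecewise
affine, with at most two kinks, on each of its gaps.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:kinks}]
By the Arzel\`a--Ascoli theorem, $\mathcal C$ is compact under uniform
convergence. The map is affine. It is also continuous, by bounded convergence,
because the derivatives of converging convex functions converge wherever the
limit is differentiable. Among its maximizers, choose $U$ with the largest value
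of $\int_0^1U^2$. Then no $h\ne0$ has both $U+h$ and $U-h$ in $\mathcal C$: both
would be maximizers, and one of them would have a larger integral.

Let $\mu=U''$ be the Stieltjes measure of $U'$, and suppose that a gap contains
three points of the support of $\mu$. Choose disjoint compact intervals
$I_1,I_2,I_3$ in the gap, each of positive $\mu$-measure. Two homogeneous linear
equations in three unknowns have a nonzero solution, so some nonzero function
$g(t)=\sum_j\lambda_j\I\{t\in I_j\}$ satisfies
$\int g\,d\mu=\int t\,g(t)\,d\mu(t)=0$. Put
\[
  h(s)=\int(s-t)^+g(t)\,d\mu(t).
\]
Then $h''=g\mu\ne0$. By the two equations, $h$ vanishes outside the convex hull
of $I_1\cup I_2\cup I_3$, and on that hull $\overline U-U$ is bounded away from
zero. For small $\varepsilon>0$, the functions $U\pm\varepsilon h$ therefore lie
below $\overline U$ and have second derivatives $(1\pm\varepsilon g)\mu\ge0$.
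Both belong to $\mathcal C$, a contradiction. So on each gap, $\mu$ is carried
by at most two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
Take $U$ from Lemma~\ref{lem:kinks}. By Lemma~\ref{lem:convex}, any mechanism
with schedule $z_U$ is feasible and optimal for agent $i$. Call $t\in[0,1]$ a
\emph{contact point} if $U(t)=\overline U(t)$. A line that supports $U$ at a
contact point $t$ also supports $\overline U$ there, so it is the line of $e_t$.
This applies to the first and last affine pieces of every gap, since the
endpoints of a gap are contact points. Hence $z_U(s)$ is the pair of some
efficient rule, unless $s$ lies in the middle piece $[c,d)$ of a gap with two
kinks $c<d$.

Take as cells the level sets of $z_U$ in $S$, which are intervals by
Lemma~\ref{lem:mono}. Give each cell one threshold rule with the required pair,
as follows. If the cell is a single contact point $s$, use $e_s$. Otherwise, use
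an efficient rule if one has the required pair, and the rule of
Lemma~\ref{lem:ray} if none does. Different cells receive different rules, so
this is the coarsest partition.

At any point of a gap, $z_U$ is constant on an interval extending to the right.
So every cell that is not a single contact point either has positive length or
is the right endpoint of $S$. There are countably many such cells, which proves
(i) and shows that the mechanism is Borel. Efficient rules have
$\kappa\in\{0,1\}$, so a cell with $\kappa\notin\{0,1\}$ is the intersection of
$S$ with a middle piece. Distinct middle pieces have their closures inside
distinct gaps and so are not adjacent. This proves (ii).
\end{proof}

\end{document}
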